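\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjJ}{Conjecture J}
\newtheorem*{conjBK}{Conjecture BK}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

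\begin{document}
\title[Euler characteristic of fine Selmer groups]{Euler characteristic of fine Selmer groups and the Bloch--Kato conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a number field $F\supset\mu_p$, with potentially good reduction above $p$ and finite $p^\infty$-fine Selmer group. For elliptic curves, Ghosh, Jha and Shekhar used a conjecture of Jannsen to obtain the existence of the Euler characteristic of the fine Selmer group over the false Tate curve extensions $F(\mu_{p^\infty},m^{1/p^\infty})$. We find the exact hypothesis. The Euler characteristic exists over all Kummer extensions if and only if the Bloch--Kato groups $H^1_f(F,V_pA(-k))$ vanish for all $k\geq1$. The integers $m$ for which it exists have natural density $0$ or $1$, and we decide which by explicit inequalities; these ask for vanishing only at $k=1$. We also give an unconditional counterexample with split multiplicative reduction at $p$, and an unconditional result over function fields.
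\end{abstract}
\maketitle
{\let\thefootnote\relax\footnotetext{AMS Subject Classification: 11R23, 11G10, 11R34, 11G05}}

\section*{Introduction}
The letter $p$ always denotes an odd prime. Let $F$ be a number field containing $\mu_p$, let $A$ be a non-zero abelian variety over $F$, and put $V=V_pA$. Following Coates--Sujatha \cite{cs}, we write $R(A/L)$ for the $p^\infty$-fine Selmer group of $A$ over an extension $L$ of $F$. Let $F_\infty/F$ be a $p$-adic Lie extension whose Galois group $G$ has no element of order $p$. The Euler characteristic
\[
\chi(G,R(A/F_\infty))=\prod_{i\geq0}\#H^i(G,R(A/F_\infty))^{(-1)^i}
\]
is said to \emph{exist} when every group in the product is finite. The basic question is whether this follows from the finiteness of $R(A/F)$. The first non-commutative case is the false Tate curve extension $F_m=F(\mu_{p^\infty},m^{1/p^\infty})$, for an integer $m>1$.

Wuthrich \cite{wu} treated the cyclotomic $\Z_p$ extension. Hachimori \cite{ha} reduced the false Tate case to a question on Iwasawa cohomology. An affirmative answer for all abelian varieties is stated in \cite[Corollary 3.5]{li}, but Ghosh, Jha and Shekhar \cite[Remark 1.24]{gjs} found a gap in its proof. Their main theorem over number fields relies instead on the following conjecture of Jannsen.

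\begin{conjJ}[{\cite[Question 2]{j}}]
Let $U$ be a $p$-adic representation of $G_S(F)$ which comes from geometry and is pure of weight $\neq-1$. Then $H^1(G_S(F),U)\to\bigoplus_{v\in S}H^1(F_v,U)$ is injective.
\end{conjJ}

\noindent\cite[{\bf Theorem 1.10}]{gjs} {\it If Conjecture J holds, then $\chi(G,R(E/F_m))$ exists for every elliptic curve $E/F$ with good reduction above $p$ and finite $R(E/F)$.}

\medskip
The results of \cite{gjs} in characteristic $p$ have been taken further in \cite{grs}, but we know of no later work on this theorem. It leaves open how much of Conjecture J is needed, and whether any of it is. Our answer involves the following case of the conjecture of Bloch and Kato. It corresponds to the non-vanishing of $L(A/F,s)$ at $s=2,3,\dots$.

\begin{conjBK}[\cite{bk}]
$H^1_f(F,V(-k))=0$ for every integer $k\geq1$.
\end{conjBK}

We compare the two conjectures in Remark \ref{rem:compare}. In place of good reduction above $p$, we assume only that
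\begin{equation}\tag{H}\label{H}
H^0(F_v,V(-1))=0\quad\text{for every prime }v\mid p.
\end{equation}
By Imai's theorem \cite{im}, this holds if $A$ has potentially good reduction above $p$. For an elliptic curve, the Tate parametrisation then shows that \eqref{H} excludes exactly split multiplicative reduction above $p$.

\medskip
\noindent{\bf Main results, part (a):} {\it Assume \eqref{H} and that $R(A/F)$ is finite. Then $\chi(G,R(A/F_\infty))$ exists for all the fields
\[
F_\infty=F(\mu_{p^\infty},m_1^{1/p^\infty},\dots,m_d^{1/p^\infty}),\qquad m_1,\dots,m_d\in F^\times,
\]
if and only if Conjecture BK holds for $A/F$ (Theorem \ref{thm:all}).}

\medskip
For a single integer $m$, which is the setting of \cite{gjs}, a weaker condition is almost always enough, and this condition is again necessary.

\medskip
\noindent{\bf Main results, part (b):} {\it Assume \eqref{H} and that $R(A/F)$ is finite. The set of integers $m>1$ for which $\chi(G,R(A/F_m))$ exists has natural density $1$ if
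\begin{equation}\label{ineq}
\dim H^1_f(\Q,W(-k))\leq\frac{k-1}{2}\dim W
\end{equation}
for every $k\geq1$ and every irreducible summand $W$ of $\mathrm{Ind}_F^{\Q}V$. Otherwise it has natural density $0$ (Theorem \ref{thm:density}).}

\medskip
Take for example an elliptic curve $E/\Q$ and $F=\Q(\mu_p)$. Then \eqref{ineq} says that $\dim H^1_f(\Q,V_pE(-k)\otimes\psi)\leq k-1$ for all characters $\psi$ of $\Gal(F/\Q)$.

\medskip
\noindent{\bf Main results, part (c):} {\it Hypothesis \eqref{H} cannot be dropped. For $p=3$, $F=\Q(\mu_3)$ and the curve $E=123A1$, the group $R(E/F)$ is finite, but $\chi(G,R(E/F_m))$ exists for no integer $m>1$ (Example \ref{ex}). Thus \cite[Corollary 3.5]{li} is false as stated. Over global function fields of characteristic $\neq p$, on the other hand, finiteness of the fine Selmer group over the base is necessary and sufficient, for all abelian varieties and all Kummer extensions (Theorem \ref{thm:ff}).}

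\medskip
We do not prove Conjecture BK. So over number fields the conjectural hypothesis is determined exactly, but it is not removed. By part (b), existence of the Euler characteristic for even a positive proportion of $m$ already implies $H^1_f(F,V(-1))=0$.

The implication from Conjecture BK to the Euler characteristic follows the method of Kato \cite[Proposition 4.2, Theorem 5.1]{ka}, as in \cite{gjs}. The new work lies in the converse and in part (b). The obstruction is a finite array of Massey products with the Kummer class of $m$. Such a description of Iwasawa modules goes back to Sharifi \cite{sh}; see also \cite{llsww}, and \cite{rs} for fine Selmer groups. We regard the array as a polynomial function of $m\in\Q^\times\otimes\Q_p$ and prove that it takes every possible value (Theorem \ref{thm:onto}). For this we show, by reciprocity and the Chebotarev theorem, that its derivative is surjective at each non-trivial zero. That step is in the spirit of the theorem of Tate and Lenstra that $K_2$ of a global field consists of symbols \cite{le}. To pass to natural density we use a differencing argument modelled on that of Daboussi and K\'atai \cite{kt}.

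The article is arranged as follows. In \S\ref{s1} we give cohomological criteria for the existence of the Euler characteristic. The Massey products are studied in \S\ref{s2}. The main theorems over number fields and the counterexample are in \S\ref{s3}, and \S\ref{s4} treats function fields.

\section{Results over extensions of Tate type}\label{s1}
We keep $F$, $A$ and $V$ as above, and assume \eqref{H} until the end of \S\ref{s3.2}. Pontryagin duals are written $M^\vee$ and linear duals $M^*$. The cyclotomic character is $\chi_p$, and $\Gamma=\Gal(F_\cyc/F)$. Dimensions are taken over $\Q_p$. Let $T$ be the Tate module of the dual of $A$. Thus $T^\vee(1)=A_{p^\infty}$, and a polarisation gives $T\otimes\Q_p\cong V\cong V^*(1)$.

Let $\Sigma$ be the set of rational primes $\neq p$ which ramify in $F$ or lie below a bad prime of $A$. Let $S$ be a finite set of primes containing $\Sigma\cup\{p\}$, and put $\Sigma'=S\setminus\Sigma$. We use the same letters for the sets of primes above them. As usual, $G_S(L)$ is the Galois group over $L$ of the maximal extension of $\Q$ unramified outside $S\cup\{\infty\}$. Put
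\[
K^i_v(A/L)=\bigoplus_{w\mid v}H^i(L_w,A_{p^\infty}),\quad
R(A/L)=\ker\Big(H^1(G_S(L),A_{p^\infty})\to\bigoplus_{v\in S}K^1_v(A/L)\Big),
\]
taking direct limits when $L/F$ is infinite. If $L\supset F_\cyc$, then $R(A/L)$ does not depend on $S$. We therefore enlarge $S$ whenever necessary.

\begin{lemma}\label{lem:local}
The group $H^0(F_v,V(j))$ vanishes in each of the following cases:
\begin{enumerate}[(i)]
\item $v\nmid p$ and $j\neq-1$;
\item $v\nmid p$ is a prime of good reduction;
\item $v\mid p$ and $j\leq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\nmid p$, the inertia invariants of $V$ form the rational Tate module of the special fibre of the N\'eron model. The eigenvalues of Frobenius there have absolute value $(Nv)^{1/2}$ or $Nv$, and only the first value occurs at a good prime. This gives (i) and (ii). In (iii), the case $j=0$ holds because $A(F_v)$ has finite torsion, and the case $j=-1$ is \eqref{H}. For $j\leq-2$, zero is not a Hodge--Tate weight of $V(j)$.
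\end{proof}

For a $G_S(F)$-module $M$, let $H^i_\Sigma(F,M)$ be the cohomology of the complex of continuous cochains
\begin{equation}\label{cone}
C^i(G_S(F),M)\oplus\bigoplus_{v\in\Sigma}C^{i-1}(F_v,M),\qquad d(f,(\alpha_v))=(df,(f|_{F_v}-d\alpha_v)).
\end{equation}
Define $H^i_{\Sigma'}$ in the same way, and likewise over other number fields. Poitou--Tate duality \cite[Theorem 6.3.4]{ne} gives, for finite $p$-primary $M$, a perfect pairing
\begin{equation}\label{PT}
H^i_\Sigma(F,M)\times H^{3-i}_{\Sigma'}(F,M^\vee(1))\lra\Q_p/\Z_p.
\end{equation}
It extends by limits to compact modules and to $\Q_p$-representations. Since $\Sigma'$ is not empty, $H^0_{\Sigma'}=0$. Hence $H^3_\Sigma=0$, and $H^2_\Sigma$ is right exact. For $k\geq0$ we set
\[
h_k=\dim H^2_\Sigma(F,V(k)).
\]

\begin{lemma}\label{lem:hk}
The $\Z_p$-corank of $R(A/F)$ is $h_0$. For $k\geq1$, the dual of $H^2_\Sigma(F,V(k))$ is $H^1_f(F,V(-k))$.
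\end{lemma}
\begin{proof}
Let $k\geq0$. For $v\nmid p$, local duality and Lemma \ref{lem:local} give $H^2(F_v,V(-k))=0$. By the local Euler characteristic formula,
\begin{equation}\label{locH1}
\dim H^1(F_v,V(-k))=\dim H^0(F_v,V(-k)).
\end{equation}
So all local classes at $v$ are unramified. They are zero if $v$ is good or if $k\neq1$. By \eqref{PT} and Lemma \ref{lem:local}, the dual of $H^2_\Sigma(F,V(k))$ is therefore
\[
\ker\Big(H^1(G_S(F),V(-k))\lra\bigoplus_{v\mid p}H^1(F_v,V(-k))\Big).
\]
For $k=0$ this gives the first assertion. For $k\geq1$ and $v\mid p$, both $H^0$ and $D_{\mathrm{dR}}/\mathrm{Fil}^0$ of $V(-k)$ vanish. So $H^1_f(F_v,V(-k))=0$ by \cite[Corollary 3.8.4]{bk}, which gives the second.
\end{proof}

\begin{definition}
Let $F_\infty\supset F_\cyc$ be a Galois extension of $F$, ramified at finitely many primes. Put $G=\Gal(F_\infty/F)$, $H=\Gal(F_\infty/F_\cyc)$ and $\Lambda=\Z_p[[G]]$. We say that $F_\infty/F$ is of \emph{Tate type} if $H$ has a finite filtration by closed normal subgroups of $G$ whose graded pieces are $G$-modules of the form $\Z_p(a)$, with integers $a\geq0$. In that case a finitely generated $\Lambda$-module $N$ is \emph{negligible} if $N(k)_G$ is finite for all $k\geq0$.
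\end{definition}

The fields in part (a) of the Introduction are of Tate type. For the rest of this section $F_\infty/F$ is of Tate type, and $S$ contains the primes which ramify in it. The next lemma is a form of \cite[Proposition 4.2]{ka}.

\begin{lemma}\label{lem:kato}
Subquotients and extensions of negligible modules are negligible. If $N$ is negligible, then $H_i(G,N)$ is finite for all $i$.
\end{lemma}
\begin{proof}
Quotients and extensions are clear. For the rest we use induction on $\dim H$. If $H=1$, the claims follow from the structure theorem for $\Z_p[[\Gamma]]$-modules. Otherwise let $H'\cong\Z_p(a)$ be the smallest non-trivial step of the filtration. Choose a generator $\sigma$ of $H'$ and put $\omega=\sigma-1$. Then $\omega\Lambda=\Lambda\omega$ and $g\omega g^{-1}\equiv\chi_p(g)^a\omega\pmod{\omega^2}$. So multiplication by $\omega^i$ gives an equivariant surjection
\begin{equation}\label{gr}
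N_{H'}(ia)\lra\omega^iN/\omega^{i+1}N.
\end{equation}

Let $N$ be negligible and let $N'\subset N$ be a submodule. The submodules $\{y\in N:\omega^iy\in N'\}$ increase with $i$, and $\Lambda$ is Noetherian. Hence $N'\cap\omega^nN\subset\omega N'$ for large $n$. By \eqref{gr}, $N'_{H'}$ has a finite filtration by subquotients of the modules $N_{H'}(ia)$. By induction it is negligible for $G/H'$, so $N'$ is negligible. In particular, $H_0(H',N)$ and $H_1(H',N)=N^{H'}(a)$ are negligible for $G/H'$. The Hochschild--Serre spectral sequence completes the induction.
\end{proof}

Put $Y=H^2_\Sigma(F,T\otimes\Lambda)$. Right multiplication on $\Lambda$ makes $Y$ a right $\Lambda$-module. By right exactness,
\begin{equation}\label{descent}
H^2_\Sigma(F,T\otimes P)=Y\otimes_\Lambda P
\end{equation}
for every finitely generated left $\Lambda$-module $P$. We also view $Y$ as a left module through $g\mapsto g^{-1}$. Then $Y(k)_G=H^2_\Sigma(F,T(k))$ has rank $h_k$, and $Y$ is finitely generated by Nakayama's lemma.

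\begin{lemma}\label{lem:Y}
For each $i$, the group $H^i(G,R(A/F_\infty))$ is finite if and only if $H_i(G,Y)$ is finite.
\end{lemma}
\begin{proof}
By \eqref{PT} and Shapiro's lemma, $Y^\vee=\varinjlim H^1_{\Sigma'}(L,A_{p^\infty})$, where $L$ runs over the finite subextensions of $F_\infty/F$. Let $R'$ be the image of $Y^\vee$ in $H^1(G_S(F_\infty),A_{p^\infty})$. We have exact sequences
\[
\bigoplus_{v\in\Sigma'}K^0_v(A/F_\infty)\to Y^\vee\to R'\to0,\qquad
0\to R(A/F_\infty)\to R'\to\bigoplus_{v\in\Sigma}K^1_v(A/F_\infty).
\]
By Lemma \ref{lem:kato}, it suffices to show that the duals of the local terms are negligible. Fix $k\geq0$ and put $M=A_{p^\infty}(-k)$.

For $v\in\Sigma'$, the group $K^0_v(A/F_\infty)(-k)^G=H^0(F_v,M)$ is finite by Lemma \ref{lem:local}.

Let $v\in\Sigma$, and let $w\mid v$ be a prime of $F_\infty$ with decomposition group $G_w$. As $G$ is torsion-free and pro-$p$, the field $F_{\infty,w}$ is either the maximal pro-$p$ extension of $F_v$ or its unramified $\Z_p$ extension. In the first case its absolute Galois group has order prime to $p$, and $K^1_v(A/F_\infty)=0$. In the second case
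\[
K^1_v(A/F_\infty)(-k)^G=H^1(F_v,M)\big/H^1\big(G_w,H^0(F_{\infty,w},M)\big).
\]
The two groups on the right have the same corank, by \eqref{locH1}. So the quotient is finite.
\end{proof}

\begin{proposition}\label{prop:suff}
If $h_k=0$ for all $k\geq0$, then $\chi(G,R(A/F_\infty))$ exists.
\end{proposition}
\begin{proof}
The hypothesis says that $Y$ is negligible. Apply Lemmas \ref{lem:kato} and \ref{lem:Y}.
\end{proof}

\begin{proposition}\label{prop:nec}
Suppose that $\chi(G,R(A/F_\infty))$ exists. Then $h_0=0$. Moreover, for every surjection $U\to\Q_p$ of finite-dimensional continuous representations of $G$, the map $H^1_\Sigma(F,V\otimes U)\to H^1_\Sigma(F,V)$ is surjective.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:Y}, the groups $Y_G$ and $H_1(G,Y)$ are finite. So $h_0=0$. Let $I\subset\Lambda$ be the augmentation ideal. By \eqref{descent} and the long exact sequence,
\[
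H_1(G,Y)=\ker(Y\otimes_\Lambda I\to Y)\cong\operatorname{coker}\big(H^1_\Sigma(F,T\otimes\Lambda)\to H^1_\Sigma(F,T)\big).
\]
Finally, the augmentation $\Lambda\to\Q_p$ factors through $U$.
\end{proof}

Next we refine Proposition \ref{prop:suff} in dimension two. Put $\cM=\Q^\times\otimes_\Z\Q_p$, written additively. The primes $[\ell]$ form a basis of $\cM$. Fix a generator of $\Z_p(1)$ and a Kummer cocycle $\kappa_\ell:G_\Q\to\Z_p(1)$ for each prime $\ell$. Define $\kappa_m$ for $m\in\cM$ by linearity. If $m\neq0$, then $\kappa_m$ restricts to a non-zero homomorphism on $G_{F_\cyc}$, and we let $F_m$ be the fixed field of its kernel. Then $\Gal(F_m/F_\cyc)\cong\Z_p(1)$. For an integer $m>1$, this is the field $F_m$ of the Introduction. Let $\cL_n(m)$ be the space $\Q_p[x]/(x^n)$ with the action of $G_\Q$ given by
\[
g\cdot f(x)=\exp(\kappa_m(g)x)\,f(\chi_p(g)x).
\]

Suppose that $h_0=0$. For $F_\infty=F_\cyc$ the module $Y$ is then torsion, so $h_k=0$ for all but finitely many $k$. \emph{We fix an integer $n\geq2$ such that $h_k=0$ for all $k\geq n$.}

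\begin{proposition}\label{prop:two}
Assume that $h_0=0$, and let $0\neq m\in\cM$. If the group $H^2_\Sigma(F,V(1)\otimes\cL_n(m))$ vanishes, then $\chi(G,R(A/F_m))$ exists.
\end{proposition}
\begin{proof}
Let $\omega=\sigma-1$ for a generator $\sigma$ of $H$, and let $\gamma\in G$ lift a generator of $\Gamma$. By \eqref{gr}, the module $\omega^nY$ is negligible. So it suffices to show that $Y/\omega^nY$ has finite homology. Since $Y_G$ is finite, $Y_H$ is torsion over $\Z_p[[\Gamma]]$. By \eqref{gr} again, $\bar Y=(Y/\omega^nY)\otimes\Q_p$ is finite-dimensional.

The eigenvalues of $\gamma$ on $\cL_n(m)$ are distinct, so $\gamma$ fixes a polynomial with constant term $1$. This polynomial generates $\cL_n(m)$ under $H$. Comparing dimensions, we get
\[
\cL_n(m)\cong\big(\Lambda/(\Lambda\omega^n+\Lambda(\gamma-1))\big)\otimes\Q_p.
\]
By \eqref{descent}, the hypothesis now says that $\gamma-1$ is surjective on $\bar Y(1)$. It is therefore bijective on the subspace $\bar Y^H(1)=H_1(H,\bar Y)$. It is also bijective on $H_0(H,\bar Y)$, since $h_0=0$. Hence $H_i(G,\bar Y)=0$ for all $i$, and Lemma \ref{lem:Y} applies.
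\end{proof}

\section{Massey products with Kummer classes}\label{s2}
Throughout this section we assume that $h_0=0$, and we work over $\Q$. Let $B$ be the Weil restriction of $A$ to $\Q$, so that $V_pB=\mathrm{Ind}_F^\Q V$. We use two theorems on this representation. By Faltings \cite{fa}, it is semisimple, with endomorphism algebra $\End(B)\otimes\Q_p$. By Bogomolov \cite{bo}, the image of $G_\Q$ contains an open subgroup of the homotheties $\Z_p^\times$.

Fix an irreducible summand $W$ of $V_pB$, and let $D$ be the division algebra $\End_{G_\Q}(W)$. Let $M$ be a finitely ramified representation of $G_\Q$ whose Jordan--H\"older factors are among the $W(j)$, $j\geq0$. At a prime $\ell\notin S$, Frobenius has no eigenvalue $1$ on $M(-1)$. So by the localisation sequence, $H^i_\Sigma(\Q,M)$ does not change when $S$ grows. We denote it by $H^i(M)$, and compute it with the direct limit $C(M)$ over $S$ of the complexes \eqref{cone}. It vanishes for $i\neq1,2$. By Lemma \ref{lem:local}(i), $H^1(M)$ injects into $H^1(G_S(\Q),M)$. A $1$-cochain $\kappa$ acts on these complexes by $\kappa\cup(f,(\alpha_v))=(\kappa\cup f,(-\kappa\cup\alpha_v))$.

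Put $E^i_j=H^i(W(j))$. By Shapiro's lemma and Lemma \ref{lem:hk}, $E^2_k=0$ for $k=0$ and for $k\geq n$, and $E^2_k$ is dual to $H^1_f(\Q,W^*(1-k))$ for $k\geq1$. We also have
\begin{equation}\label{euler}
\dim E^1_j=\dim E^2_j+\tfrac12\dim W\qquad(j\geq0).
\end{equation}
Indeed, the composite of complex conjugation with an element of $\End(B)$ interchanges the two Hodge components of $H_1(B(\mathbb C),\mathbb C)$, and so has trace $0$. By Faltings' theorem, complex conjugation has trace $0$ on $W$. Now \eqref{euler} follows from Tate's global and local Euler characteristic formulas.

\subsection{Cup products}
Let $u_1,\dots,u_t\in\cM$ be linearly independent, where $t\geq0$. Put $L_0=\Q(B_{p^\infty})$. Let $L$ be the fixed field of the kernel of the homomorphism $(\kappa_{u_1},\dots,\kappa_{u_t}):G_{L_0}\to\Q_p(1)^t$.

\begin{lemma}\label{lem:sah}
The image of this homomorphism spans $\Q_p(1)^t$. If $U$ is a representation of $\Gal(L/\Q)$ whose Jordan--H\"older factors are Tate twists of $W$ or $W^*$, then $H^1(\Gal(L/\Q),U)=0$.
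\end{lemma}
\begin{proof}
The centre of $\Gal(L_0/\Q)$ contains a homothety $z$ of infinite order. It acts by $z^2$ on $\Q_p(1)$, and by an odd power of $z$ on each twist $U_0$ of $W$ or $W^*$. By Sah's lemma, $H^1(\Gal(L_0/\Q),\Q_p(1))$ and $H^1(\Gal(L_0/\Q),U_0)$ vanish. Since the Kummer map is injective on $\cM$, the first assertion follows. The action of $z$ also shows that there is no non-zero equivariant homomorphism $\Gal(L/L_0)\to U_0$. The second assertion follows by inflation--restriction and d\'evissage.
\end{proof}

\begin{definition}
A linear form $\lambda:\cM\to\Q_p$ is \emph{dispersed} if there are sets of primes $\cP_1,\cP_2,\dots$, each of positive natural density, and distinct real numbers $\rho_1,\rho_2,\dots$, such that $|\lambda([\ell])|_p=\rho_i$ for all $\ell\in\cP_i$.
\end{definition}

\begin{proposition}\label{prop:cup}
Let $M$ be a representation of $\Gal(L/\Q)$ whose Jordan--H\"older factors are among the $W(j)$, $j\geq0$. Let $c\in H^1(M)$, and suppose that $c(G_L)$ spans $M$. Then for each non-zero linear form $\phi$ on $H^2(M(1))$, the form $m\mapsto\phi(\kappa_m\cup c)$ is dispersed.
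\end{proposition}
\begin{proof}
Take $S$ to contain the primes which ramify in $L$. Represent $c$ by a cocycle $(c,(\alpha_v)_{v\in\Sigma})$. By \eqref{PT}, the form $\phi$ is given by a non-zero class $(b,(\beta_v)_{v\in\Sigma'})$ in $H^1_{\Sigma'}(\Q,M^*)$. By Lemma \ref{lem:local}, the class of $b$ in $H^1(G_S(\Q),M^*)$ is non-zero. Hence $b(G_L)\neq0$, by Lemma \ref{lem:sah}. Fix a stable lattice in $M$ and the dual lattice in $M^*$. After scaling, we may assume that $c$, $\alpha_v$, $b$ and $\beta_v$ are integral.

Let $\Omega\subset G_S(\Q)$ be the open set of elements $g$ for which $g-1$ is invertible on $M^*$. Define a continuous function on $\Omega$ by
\[
\Phi(g)=\big\langle c(g),(g-1)^{-1}b(g)\big\rangle.
\]
Every Frobenius element $\Fr_\ell$ with $\ell\notin S$ lies in $\Omega$. We claim that
\begin{equation}\label{cong}
\phi(\kappa_\ell\cup c)\equiv\pm\Phi(\Fr_\ell)\pmod{\Z_p}.
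\end{equation}

To see this, add $\ell$ to $S$ and to $\Sigma'$. On the decomposition group at $\ell$ we have $b=d\beta_\ell$, where $\beta_\ell=(\Fr_\ell-1)^{-1}b(\Fr_\ell)$. Since $H^3(G_{S\cup\{\ell\}}(\Q),\Z_p(1))=0$, there is an integral $2$-cochain $\epsilon$ with $d\epsilon=\kappa_\ell\cup c\cup b$. Up to sign, the pairing \eqref{PT} then gives
\[
\phi(\kappa_\ell\cup c)=\sum_{v\in\Sigma}\inv_v(-\kappa_\ell\cup\alpha_v\cup b-\epsilon)+\sum_{v\in\Sigma'\cup\{\ell\}}\inv_v(\kappa_\ell\cup c\cup\beta_v-\epsilon).
\]
All terms with $v\neq\ell$ lie in $\Z_p$. Modulo the lattice, $\beta_\ell$ is fixed by $G_{\Q_\ell}$. So $\theta=\langle c,\beta_\ell\rangle$ is an unramified character $G_{\Q_\ell}\to\Q_p/\Z_p$. Modulo $\Z_p$, the term at $\ell$ is $\inv_\ell(\kappa_\ell\cup\theta)=\pm\theta(\Fr_\ell)$. This proves \eqref{cong}.

Next we show that $\Phi$ is unbounded. For $g\in\Omega$ and $\sigma,\tau\in G_S(L)$, we have
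\begin{multline*}
\Phi(\sigma\tau g)-\Phi(\sigma g)-\Phi(\tau g)+\Phi(g)\\
=\langle c(\sigma),(g-1)^{-1}b(\tau)\rangle+\langle c(\tau),(g-1)^{-1}b(\sigma)\rangle.
\end{multline*}
The pairs $(c(\sigma),b(\sigma))$ span a subrepresentation of $M\oplus M^*$. A homothety $z$ acts by positive powers of $z$ on the Jordan--H\"older factors of $M$, and by negative powers on those of $M^*$. So $M$ and $M^*$ have no common factor. Hence this subrepresentation is $M\oplus N$, where $N\neq0$ is the span of $b(G_L)$.

Suppose that $\Phi$ is bounded. By bilinearity, $g\mapsto\langle y,(g-1)^{-1}y'\rangle$ is then bounded on $\Omega$ for every $y\in M$ and $y'\in N$. Choose $y'\neq0$ in an irreducible subrepresentation $W^*(-j)$ of $N$, and choose $y$ with $\langle y,y'\rangle=1$. If $g$ acts on $V_pB$ by a homothety $z$ of infinite order, then $g\in\Omega$ and
\[
\langle y,(g-1)^{-1}y'\rangle=(z^{-2j-1}-1)^{-1}.
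\]
This is unbounded as $z\to1$, a contradiction.

We can thus choose $g_1,g_2,\ldots\in\Omega$ such that the numbers $\rho_i=|\Phi(g_i)|_p$ are distinct and greater than $1$. The function $|\Phi|_p$ is constant on a neighbourhood of each $g_i$. The proposition follows from \eqref{cong} and the Chebotarev density theorem.
\end{proof}

\subsection{Higher products}
A \emph{form of degree $e$} on $\cM$ is the restriction to the diagonal of a symmetric $e$-linear map. It can be evaluated on $\cM\otimes\cR$ for any commutative $\Q_p$-algebra $\cR$. We write $\partial_u$ for the derivative in the direction $u$.

Put $C_j=C(W(j))$ and $E_j=E^1_j\oplus E^2_j$. Since $D$ is a division algebra, we can choose $D$-linear chain maps $\iota:E_j\to C_j$ and $\pi:C_j\to E_j$, inducing the identity on cohomology, and a $D$-linear homotopy $\eta$ on $C_j$, such that
\[
\pi\iota=1,\qquad1-\iota\pi=d\eta+\eta d,\qquad\eta\iota=0,\qquad\pi\eta=0,\qquad\eta^2=0.
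\]
Let $\delta_i(m):C_j\to C_{j+i}$ be the cup product with the $1$-cochain $g\mapsto\kappa_m(g)^i/i!$, which takes values in $\Q_p(i)$. For $0\leq j<k$, define $\Psi_{jk}(m)\in\Hom_D(E^1_j,E^2_k)$ by
\[
\Psi_{jk}(m)=\sum_{s\geq1}\ \sum_{\substack{i_1+\dots+i_s=k-j\\ i_1,\dots,i_s\geq1}}(-1)^{s-1}\,\pi\,\delta_{i_1}(m)\,\eta\,\delta_{i_2}(m)\cdots\eta\,\delta_{i_s}(m)\,\iota.
\]
This is a form of degree $k-j$ in $m$. Together these forms give a polynomial map
\[
\Psi:\cM\lra\cT=\bigoplus_{0\leq j<k<n}\Hom_D(E^1_j,E^2_k).
\]

Let $\cR$ be a finite-dimensional graded commutative $\Q_p$-algebra, generated by elements $x_1,\dots,x_t$ of degree $1$. Let $\xi=\sum u_s\otimes x_s$ with $u_s\in\cM$. Let $\cR_\xi$ be the space $\cR$ with the action
\[
g\cdot r=\exp\Big(\sum_s\kappa_{u_s}(g)x_s\Big)\chi_p(g)^i\,r\qquad(r\in\cR_i).
\]
For $\cR=\Q_p[x]/(x^n)$ and $\xi=m\otimes x$, this is $\cL_n(m)$.

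\begin{lemma}\label{lem:model}
For $a\geq0$, the complex $C(W(a)\otimes\cR_\xi)$ is quasi-isomorphic to the complex
\[
\bigoplus_{i\geq0}E^1_{a+i}\otimes\cR_i\lra\bigoplus_{i\geq0}E^2_{a+i}\otimes\cR_i
\]
in degrees $1$ and $2$, whose differential has the components $\Psi_{jk}(\xi)$. The quasi-isomorphism is compatible with graded ideals of $\cR$ and with the quotients by them.
\end{lemma}
\begin{proof}
As a graded space, $C(W(a)\otimes\cR_\xi)=\bigoplus_iC_{a+i}\otimes\cR_i$. Its differential is $d+\delta$, where $\delta=\sum_{i\geq1}\delta_i(\xi)$. As $\delta$ raises the degree in $\cR$, the operator $\eta\delta$ is nilpotent. The homological perturbation lemma \cite{cr} says that $\pi\delta(1+\eta\delta)^{-1}\iota$ is then a differential on $\bigoplus_iE_{a+i}\otimes\cR_i$, for which $(1+\eta\delta)^{-1}\iota$ is a quasi-isomorphism. Both assertions can be read from these formulas.
\end{proof}

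The derivative of $\Psi$ at $\xi$ is the linear map
\[
\lambda_\xi:\cM\lra\cT_\cR=\bigoplus_{0\leq j<k<n}\Hom_D(E^1_j,E^2_k)\otimes\cR_{k-j-1},\qquad w\longmapsto(\partial_w\Psi)(\xi).
\]

\begin{proposition}\label{prop:der}
Suppose that $u_1,\dots,u_t$ are linearly independent and that $\Psi(\xi)=0$. Then $\phi\circ\lambda_\xi$ is dispersed for every non-zero linear form $\phi$ on $\cT_\cR$. In particular, $\lambda_\xi$ is surjective.
\end{proposition}
\begin{proof}
Put $M_j=W(j)\otimes\cR_\xi$. As $\Psi(\xi)=0$, Lemma \ref{lem:model} gives
\[
H^1(M_j)=\bigoplus_{i\geq0}E^1_{j+i}\otimes\cR_i,\qquad H^2(M_j(1))=\bigoplus_{k>j}E^2_k\otimes\cR_{k-j-1}.
\]
Let $w\in\cM$. Put $\cR'=\cR[y]/(y^2)$ and $\xi'=\xi+w\otimes y$, so that $\Psi(\xi')=\lambda_\xi(w)y$. The ideal $(y)$ gives an exact sequence
\[
0\lra M_j(1)\lra W(j)\otimes\cR'_{\xi'}\lra M_j\lra0,
\]
whose connecting map is the cup product with $\kappa_w$. Computing this map with Lemma \ref{lem:model}, we find that its restriction to $E^1_j\subset H^1(M_j)$ is $((\partial_w\Psi_{jk})(\xi))_{k>j}$.

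For each $j<n$, choose a $D$-basis $(c_{js})_s$ of $E^1_j$. Put
\[
M=\bigoplus_{j,s}M_j,\qquad c=(c_{js})\in H^1(M).
\]
Evaluation on these bases identifies $\cT_\cR$ with $H^2(M(1))$, and $\lambda_\xi(w)$ with $\kappa_w\cup c$. By Proposition \ref{prop:cup}, it remains to show that the span $N$ of $c(G_L)$ is all of $M$.

The space $N$ is a subrepresentation. An element $\sigma\in G_{L_0}$ acts on $M$ by $\exp(\sum\kappa_{u_s}(\sigma)x_s)$. Taking logarithms and using Lemma \ref{lem:sah}, we see that $N$ is stable under every $x_s$. By Nakayama's lemma, it suffices to show that $N$ surjects onto
\[
M/(x_1,\dots,x_t)M=\bigoplus_{j,s}W(j).
\]
This representation is semisimple, and the $W(j)$ are pairwise non-isomorphic. So if $N$ does not surject, there are $j$ and elements $d_s\in D$, not all zero, such that $\sum_sd_sc_{js}\in E^1_j$ vanishes on $G_L$. By Lemma \ref{lem:sah} this class is zero, contrary to the choice of the $c_{js}$.
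\end{proof}

\begin{theorem}\label{thm:onto}
The map $\Psi:\cM\to\cT$ is surjective.
\end{theorem}
\begin{proof}
By Brauer's theorem \cite{br}, finitely many forms of given positive degrees over $\Q_p$ have a common non-trivial zero once the number of variables is large enough. So there is $u\neq0$ in $\cM$ with $\Psi(u)=0$. Apply Proposition \ref{prop:der} with $\cR=\Q_p[x]/(x^n)$ and $\xi=u\otimes x$. Here $\cT_\cR=\cT$, so the derivative of $\Psi$ at $u$ is surjective. This remains true on some finite-dimensional subspace of $\cM$ containing $u$. By the $p$-adic implicit function theorem, $\Psi(\cM)$ contains a neighbourhood of $0$. Finally, $\Psi_{jk}(am)=a^{k-j}\Psi_{jk}(m)$ for $a\in\Q_p$, and so $\Psi(\cM)=\cT$.
\end{proof}

\section{Results over false Tate curve extensions}\label{s3}
\subsection{Massey products at integers}
We keep the setting of \S\ref{s2}. Our aim is to show that a polynomial relation among the $\Psi_{jk}(m)$ can hold only for a set of integers $m$ of density zero.

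\begin{lemma}\label{lem:TK}
Let $\cB$ be a set of positive integers of positive upper density. Let $\cP_1,\cP_2,\dots$ be disjoint sets of primes, each of positive natural density, and let $r\geq1$. Then there are primes $\ell_1,\dots,\ell_r$, taken from distinct sets $\cP_i$, such that the set $\{m:\ell_1m,\dots,\ell_rm\in\cB\}$ has positive upper density.
\end{lemma}
\begin{proof}
For $a\geq1$, put $\beta_a(X)=(a/X)\,\#\{m\leq X/a:am\in\cB\}$. The dual form of the Tur\'an--Kubilius inequality \cite[Chapter 4]{el} gives
\[
\sum_{\ell\leq X}\frac{|\beta_\ell(X)-\beta_1(X)|^2}{\ell}\leq C,
\]
with an absolute constant $C$. Let $X\to\infty$ along a sequence on which every $\beta_a(X)$ has a limit $\beta_a$, with $\beta_1>0$. Call $\ell$ exceptional if $\beta_\ell<\beta_1/2$. The sum of $1/\ell$ over the exceptional primes converges.

Fix an integer $q>4r/\beta_1$. For each $i\leq q$, the sum of $1/\ell$ over $\cP_i\cap(2^\nu,2^{\nu+1}]$ is $\gg1/\nu$ for large $\nu$. Since $\sum1/\nu$ diverges, there is $y=2^\nu$ such that each of $\cP_1,\dots,\cP_q$ contains a non-exceptional prime $\ell_i\in(y,2y]$. Along our sequence, each of the $q$ sets $\{m\leq X/y:\ell_im\in\cB\}$ has at least $(\beta_1/4-o(1))X/y$ elements. So for large $X$, at least $X/(qy)$ integers lie in $r$ or more of these sets. There are finitely many ways to choose $r$ of the sets, and the lemma follows.
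\end{proof}

\begin{proposition}\label{prop:zero}
Let $Q$ be a non-zero polynomial function on $\cT$. Then the positive integers $m$ with $Q(\Psi(m))=0$ have natural density $0$.
\end{proposition}
\begin{proof}
Call a form $P$ of degree $e$ on $\cM$ \emph{null} if, for some sum $P_1$ of forms of degree $<e$, the function $P+P_1$ vanishes on a set of integers of positive upper density. A non-zero constant is not null. Lemma \ref{lem:TK} has the following consequence.

\smallskip
\noindent$(*)$ {\it Let $P$ be null of degree $e\geq1$, and let $\cP_i$ and $r$ be as in Lemma \ref{lem:TK}. Then there are $\ell_1,\dots,\ell_r$, from distinct sets $\cP_i$, such that $\partial_uP$ is null for every $u=\sum a_s[\ell_s]$ with $a_s\in\Q_p$ and $\sum a_s=0$.}

\smallskip
Indeed, the function $w\mapsto\sum_sa_s(P+P_1)(w+[\ell_s])$ vanishes on a set of integers of positive upper density. It equals $\partial_uP$ plus terms of degree $<e-1$.

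Choose coordinates $y_1,\dots,y_a$ on $\cT$ adapted to its direct sum decomposition. Then $\Psi_i=y_i\circ\Psi$ is a form of some degree $e_i\geq1$. Give $y_i$ the weight $e_i$, and let $Q_e$ be the part of $Q$ of highest weight $e$. Suppose that the proposition fails. Then $e\geq1$, and $P=Q_e\circ\Psi$ is null. Let $Q^\circ$ be the part of $Q_e$ of lowest ordinary degree $N$, and put $t=e-N\geq0$. Let
\[
\cR=\Q_p[x_1,\dots,x_t]/(x_1^2,\dots,x_t^2).
\]

\emph{Step 1.} We choose linearly independent $u_1,\dots,u_t\in\cM$ such that $\xi=\sum u_s\otimes x_s$ satisfies $\Psi(\xi)=0$, and such that $P'=\partial_{u_1}\cdots\partial_{u_t}P$ is null.

Suppose that $u_1,\dots,u_{s-1}$ have been chosen, with $\Psi(\sum_{i<s}u_i\otimes x_i)=0$ and with $\partial_{u_1}\cdots\partial_{u_{s-1}}P$ null. As $x_s^2=0$, the equation $\Psi(\sum_{i\leq s}u_i\otimes x_i)=0$ imposes finitely many homogeneous linear conditions on $u_s$. We also require $u_s$ to involve none of the primes which occur in $u_1,\dots,u_{s-1}$. Apply $(*)$ with any sets $\cP_i$ and with $r$ large. It provides a space of dimension $r-1$, which contains a non-zero $u_s$ satisfying all these conditions.

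\emph{Step 2.} We show that $P'=Q'\circ\lambda_\xi$ for a non-zero form $Q'$ of degree $N$ on $\cT_\cR=\bigoplus_i\cR_{e_i-1}$.

The part of $P(\xi+w)$ of degree $N$ in $w$ is $P'(w)x_1\cdots x_t$. Since $\Psi(\xi)=0$, the expansion of $\Psi(\xi+w)$ in $w$ begins with $\lambda_\xi(w)$. So the same part equals $Q^\circ(\lambda_\xi(w))$. We may therefore define $Q'$ by
\[
Q^\circ(r_1,\dots,r_a)=Q'(r_1,\dots,r_a)\,x_1\cdots x_t\qquad(r_i\in\cR_{e_i-1}).
\]
Write $r_i=\sum_Jr_{i,J}\prod_{s\in J}x_s$, where $|J|=e_i-1$. Let $y_{i_1}\cdots y_{i_N}$ be a monomial occurring in $Q^\circ$. Since $\sum_\nu(e_{i_\nu}-1)=t$, we can partition $\{1,\dots,t\}$ into sets $J_\nu$ of sizes $e_{i_\nu}-1$. No other monomial of $Q^\circ$ contributes to the coefficient of $\prod_\nu r_{i_\nu,J_\nu}$ in $Q'$. That coefficient is thus a positive integer multiple of the coefficient of $y_{i_1}\cdots y_{i_N}$. Hence $Q'\neq0$.

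\emph{Step 3.} The directions $v\in\cT_\cR$ with $\partial_vQ'=0$ form a proper subspace. Let $\phi$ be a non-zero linear form vanishing on it. By Proposition \ref{prop:der}, the form $\phi\circ\lambda_\xi$ is dispersed. Apply $(*)$ to the corresponding sets $\cP_i$, with $r=2$. We obtain $w=[\ell_1]-[\ell_2]$ such that $\phi(\lambda_\xi(w))\neq0$ and such that
\[
\partial_wP'=(\partial_{\lambda_\xi(w)}Q')\circ\lambda_\xi
\]
is null. Here $\partial_{\lambda_\xi(w)}Q'$ is a non-zero form of degree $N-1$. After $N$ such steps we reach a non-zero constant which is null. This is a contradiction.
\end{proof}

\subsection{Existence of the Euler characteristic}\label{s3.2}
Suppose that $h_0=0$, and let $W$ be as in \S\ref{s2}. We view an element $\tau\in\cT$ as a linear map
\[
\tau:\bigoplus_{0\leq j<n}E^1_j\lra E^2=\bigoplus_{1\leq k<n}E^2_k.
\]
Let $\tau^+$ be its restriction to the summands with $j\geq1$. By Lemma \ref{lem:model},
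\begin{equation}\label{kercoker}
H^1(W\otimes\cL_n(m))=\ker\Psi(m),\qquad H^2(W(1)\otimes\cL_n(m))=\operatorname{coker}\Psi(m)^+.
\end{equation}
The map $H^1(W\otimes\cL_n(m))\to H^1(W)$ is the projection of $\ker\Psi(m)$ to $E^1_0$. It is surjective exactly when $\Psi(m)$ and $\Psi(m)^+$ have the same image. So Shapiro's lemma and Proposition \ref{prop:nec} give the following, for every $F_\infty\supset F_m$ of Tate type:
\begin{equation}\label{obstruct}
\rank\Psi(m)>\rank\Psi(m)^+\ \Longrightarrow\ \chi(G,R(A/F_\infty))\text{ does not exist.}
\end{equation}
Note also that $E^1_0\neq0$, by \eqref{euler}.

\begin{theorem}\label{thm:all}
Let $A$ be an abelian variety over a number field $F\supset\mu_p$, satisfying \eqref{H}. The following are equivalent.
\begin{enumerate}[(i)]
\item $R(A/F)$ is finite, and $H^1_f(F,V(-k))=0$ for all $k\geq1$.
\item $\chi(G,R(A/F_\infty))$ exists for every extension $F_\infty/F$ of Tate type.
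\item $\chi(G,R(A/F_\infty))$ exists for $F_\infty=F(\mu_{p^\infty},\ell_1^{1/p^\infty},\dots,\ell_d^{1/p^\infty})$, for every finite set of rational primes $\ell_1,\dots,\ell_d$.
\item $\chi(G,R(A/F_m))$ exists for every non-zero $m\in\Q^\times\otimes\Q_p$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Lemma \ref{lem:hk} and Proposition \ref{prop:suff}, (i) implies (ii). Clearly (ii) implies (iii) and (iv).

Assume (iii) or (iv). Then $h_0=0$, by Proposition \ref{prop:nec}. If (i) fails, then $E^2\neq0$ for some summand $W$. As $E^1_0\neq0$, there is a non-zero $\tau\in\cT$ with $\tau^+=0$. By Theorem \ref{thm:onto}, we have $\tau=\Psi(m)$ for some $m$, which is necessarily non-zero. Then \eqref{obstruct} contradicts (iv). It also contradicts (iii), applied to the primes which occur in $m$.
\end{proof}

\begin{theorem}\label{thm:density}
Let $A$ be an abelian variety over a number field $F\supset\mu_p$, satisfying \eqref{H}, and assume that $R(A/F)$ is finite. If \eqref{ineq} holds for all $k\geq1$ and all irreducible summands $W$ of $\mathrm{Ind}_F^\Q V$, then the integers $m>1$ for which $\chi(G,R(A/F_m))$ exists have natural density $1$. Otherwise they have natural density $0$.
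\end{theorem}
\begin{proof}
The operation $W\mapsto W^*(1)$ permutes the isomorphism classes of irreducible summands. So the hypothesis is equivalent to requiring, for every $W$, that
\begin{equation}\label{ineq2}
\dim E^2_k\leq\frac{k-1}{2}\dim W\quad\text{for all }k\geq1.
\end{equation}

We claim that \eqref{ineq2} holds for $W$ if and only if $\tau^+$ is surjective for some $\tau\in\cT$. By \eqref{euler}, the $k$-th inequality in \eqref{ineq2} is the same as
\[
\sum_{i=1}^{k}\dim E^2_i\leq\sum_{j=1}^{k-1}\dim E^1_j.
\]
These inequalities are necessary for surjectivity, because $\tau$ maps $E^1_j$ into $\bigoplus_{i>j}E^2_i$. Conversely, suppose that they hold. List $D$-bases of $E^1_1,E^1_2,\dots$ in this order, and likewise for $E^2_1,E^2_2,\dots$. Send the $i$-th vector of the first list to the $i$-th vector of the second, or to $0$ if there is none. The inequalities say that this map comes from an element of $\cT$ and is surjective. This proves the claim.

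Suppose that \eqref{ineq2} holds for every $W$. For each $W$, some minor of $\tau^+$ of size $\dim E^2$ is a non-zero polynomial on $\cT$. By Proposition \ref{prop:zero}, for $m$ in a set of density $1$, the map $\Psi(m)^+$ is surjective for every $W$. For these $m$, \eqref{kercoker} and Shapiro's lemma give $H^2_\Sigma(F,V(1)\otimes\cL_n(m))=0$. So the Euler characteristic exists, by Proposition \ref{prop:two}.

Now suppose that \eqref{ineq2} fails for some $W$. Let $\rho$ be the largest rank of $\tau^+$ for $\tau\in\cT$. By the claim, $\rho<\dim E^2$. The restriction of $\tau$ to $E^1_0\neq0$ can be any $D$-linear map to $E^2$, independently of $\tau^+$. Hence some $\tau\in\cT$ has rank greater than $\rho$. So some minor of $\tau$ of size $\rho+1$ is a non-zero polynomial on $\cT$. By Proposition \ref{prop:zero},
\[
\rank\Psi(m)>\rho\geq\rank\Psi(m)^+
\]
for $m$ in a set of density $1$. We conclude by \eqref{obstruct}.
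\end{proof}

\begin{remark}\label{rem:compare}{\bf Comparison with \cite[Theorem 1.10]{gjs}.}
Let $A=E$ be an elliptic curve. Proposition 1.7 of \cite{gjs} is stated for the twists $E_{p^\infty}(k)$ with $k\geq1$. Since Pontryagin duality reverses the sign of a twist, the modules that matter are the $E_{p^\infty}(-k)$. Conjecture J covers both signs.

By \eqref{locH1}, Conjecture J for $V(-k)$ is equivalent to $h_k=0$ when $k\geq2$. The same is true for $k=1$ if $E$ has no prime of split multiplicative reduction. At such a prime $v$, the group $H^1(F_v,V(-1))$ has dimension $1$. Conjecture J for $V(-1)$ then says only that $H^1_f(F,V(-1))$ injects into the sum of these local groups. Theorem \ref{thm:density} shows that the vanishing of $H^1_f(F,V(-1))$ is necessary for the conclusion of \cite[Theorem 1.10]{gjs}. At $k=1$, the hypothesis of that theorem should therefore be read in the form given by Conjecture BK.
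\end{remark}

\subsection{Split multiplicative reduction}
We now drop \eqref{H}. Note that Lemma \ref{lem:kato} does not use it.

\begin{proposition}\label{prop:mult}
Let $E/\Q$ be an elliptic curve of positive rank with split multiplicative reduction at $p$. Then $H^0(G,R(E/F_m))$ is infinite for every number field $F\supset\mu_p$ and every integer $m>1$.
\end{proposition}
\begin{proof}
Write $E(\Q_p)=\Q_p^\times/q^\Z$, and let $P_m\in E(\Q_p)$ be the image of $m$. The Tate period $q$ is transcendental \cite{bdgp}, so $P_m$ has infinite order. Hence
\[
E(\Q_p)\otimes\Q_p/\Z_p=P_m\otimes\Q_p/\Z_p.
\]
For $w\mid p$, the point $P_m$ is divisible by all powers of $p$ in $E(F_{m,w})$. Also, $E(F_v)\otimes\Q_p/\Z_p=0$ for $v\nmid p$. So the infinite Kummer image of $E(\Q)\otimes\Q_p/\Z_p$ in $H^1(G_S(F),E_{p^\infty})$ restricts into $R(E/F_m)^G$.

The kernel of restriction is $H^1(G,E_{p^\infty}(F_m))$. By Lemma \ref{lem:local}(ii), we have $H^0(F,V(-k))=0$ for all $k$. So $E_{p^\infty}(F_m)^\vee$ is negligible, and this kernel is finite by Lemma \ref{lem:kato}.
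\end{proof}

\begin{example}\label{ex}
Take $p=3$ and $F=\Q(\mu_3)$. Let $E$ be the curve $123A1$ of \cite{cre}:
\[
y^2+y=x^3+x^2-10x+10.
\]
Its discriminant is $-3^5\cdot41$. Modulo $3$ the equation becomes $(y+2)^2=(x+1)^2(x+2)$, so the reduction at $3$ is split multiplicative. Let $E'$ be the twist of $E$ by $-3$, which has conductor $369$. By the tables in \cite{cre}, the analytic rank of $E$ is $1$ and that of $E'$ is at most $1$.

By the theorems of Gross--Zagier and Kolyvagin \cite{gz,ko}, these are also the Mordell--Weil ranks, and both Tate--Shafarevich groups are finite. A rational point of infinite order has non-zero image in $E(\Q_3)\widehat\otimes\Q_3$, and likewise for $E'$. Hence $R(E/\Q)$ and $R(E'/\Q)$ are finite, and so is $R(E/F)$. By Proposition \ref{prop:mult}, $\chi(G,R(E/F_m))$ exists for no integer $m>1$. All the hypotheses of \cite[Corollary 3.5]{li} hold in this example.
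\end{example}

\section{Results over function fields of characteristic $\neq p$}\label{s4}
Let $K\supset\mu_p$ be a global function field of characteristic different from $p$, and put $K_\cyc=K(\mu_{p^\infty})$. Extensions of Tate type are defined as in \S\ref{s1}. Theorem 2.5 of \cite{gjs} treats false Tate curve extensions of a rational function field, for non-isotrivial elliptic curves with good or split multiplicative reduction everywhere. The results of \S\ref{s1} remove these restrictions.

\begin{theorem}\label{thm:ff}
Let $A$ be an abelian variety over $K$, and let $K_\infty/K$ be of Tate type. Then $\chi(G,R(A/K_\infty))$ exists if and only if $R(A/K)$ is finite.
\end{theorem}
\begin{proof}
Let $\Sigma$ be the set of bad primes of $A$. Choose a finite set $S\supsetneq\Sigma$ containing the primes which ramify in $K_\infty$. The duality \eqref{PT} holds over $K$ \cite[Chapter II, \S3]{mi}, and there are no primes above $p$. So the proofs of Propositions \ref{prop:suff} and \ref{prop:nec} apply without change. As in Lemma \ref{lem:hk}, we have $h_k=\dim H^1(G_S(K),V(-k))$, and $h_0$ is the corank of $R(A/K)$.

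It remains to show that $h_k=0$ for $k\geq1$. Let $\bar U$ be the complement of $S$ in the curve of $K$, over the algebraic closure of the constant field. The lisse sheaf $V(-k)$ is pure of weight $2k-1$. By Deligne \cite[Corollaire 3.3.5]{de}, the weights of $H^i(\bar U,V(-k))$ are at least $2k-1+i>0$. So Frobenius has no eigenvalue $1$ on these groups, and the Hochschild--Serre spectral sequence gives $h_k=0$.
\end{proof}

\end{document}
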